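\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\pd}{\partial}
\newcommand{\nn}{\nonumber}
\newcommand{\e}{{\rm e}}
\newcommand{\lap}{\triangle}
\newcommand{\Ysp}{{\rm Y}}
\newcommand{\Zsp}{{\rm Z}}

\begin{document}

\title{Cosmological brane systems with several time-dependent warp factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we construct intersecting brane solutions of ten- and
eleven-dimensional supergravity in which several warp factors depend on time.
No cosmological constant is added and no coupling is changed.
For four D3-branes with harmonic functions $h_I=k_It+H_I(z)$, we find an exact
type IIB solution whenever $k_1k_2k_3k_4\le 0$, so that all four functions can
be time dependent. We prove that, for independently placed branes, this
condition is also necessary under an arbitrary static diagonal warping of the
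metric. We also obtain a partially localized M2-M2-KK monopole solution in
which both membranes are dynamical. We finally examine the four-dimensional
Einstein frame, where the universe can accelerate as $a\propto\tau^3$, and show
that this exponent is the largest one in the family. The internal space of the
accelerating solutions is noncompact.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns the number of warp factors that can depend on time in an
intersecting brane solution of supergravity. A static brane becomes dynamical
when a linear function of time is added to its harmonic function
\cite{Gibbons:2005rt,Binetruy:2007tu}. For orthogonal intersections, the field
equations allow this for only one constituent \cite{Maeda:2009zi}.
Minamitsuji and Uzawa extended the construction to partially localized systems
of two and three branes \cite{Minamitsuji:2011jt,Minamitsuji:2012}. Their
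solutions again have one time-dependent warp factor. None of them accelerates
in the Einstein frame, and the largest power exponent of the scale factor
listed in \cite{Minamitsuji:2012} is $6/13$. Several time-dependent functions
are known for bound states \cite{Maeda:2012xb}, for dependence on a null
coordinate \cite{Maeda:2009tq}, and in models with modified couplings or
cosmological constants \cite{Minamitsuji:2010uz,Uzawa:2014}.

In four and five dimensions the restriction disappears if one introduces a
suitable scalar potential. This gives the Kastor-Traschen solution
\cite{Kastor:1992nn} and its generalizations
\cite{Klemm:2000,Behrndt:2003cx,Gibbons:2009dr,Maeda:2010ja,Chimento:2012}.
The four-dimensional metric with four time-dependent harmonic functions appears
in \cite{Behrndt:2003cx}. These models have an imaginary gauge coupling, and
they were related there to the type II$^*$ theories, which contain ghosts.
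We know of three embeddings in ordinary supergravity with a nonzero potential.
L\"u and V\'azquez-Poritz lifted the Kastor-Traschen solution, which has a
single harmonic function, to eleven dimensions \cite{Lu:2003}. Klemm and Nozawa
lifted a five-dimensional solution with two equal time-dependent functions to
six dimensions \cite{Klemm:2015}. \'O Colg\'ain {\it et al.} embedded the
five-dimensional U(1)$^3$ model in eleven dimensions with a warp factor
quadratic in the internal coordinates \cite{OColgain:2014}. Their reduction
covers three delocalized membranes whose time slopes have the same sign.
None of these embeddings contains four independent time-dependent functions or
a partially localized dynamical intersection.

In the present paper, we will obtain both. We regard the warp factor of
\cite{OColgain:2014} as that of a Euclidean brane with no charge, and we call
such a factor neutral. The obstruction to time dependence comes from the
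products $\pd_th_I\pd_th_J$ in the Einstein equations. The new step is to
cancel them against the products of the gradients of several neutral factors.
For four D3-branes this can be done with linear functions, if and only if the
product of the four time slopes is not positive.

In Sec.~\ref{sec:eq}, we reduce the field equations for a superposition of
charged and neutral factors. In Sec.~\ref{sec:D3}, we construct the D3-brane
solution and prove that the condition on the slopes is necessary.
In Sec.~\ref{sec:M2}, we treat partially localized membranes.
In Sec.~\ref{sec:cos}, we apply the solutions to cosmology.
Section~\ref{sec:con} contains our conclusions.

\section{Dynamical branes with neutral warp factors}
\label{sec:eq}

In this section, we derive the equations used in the rest of the paper.
We consider the $D$-dimensional system
\begin{subequations}\label{eom}
\begin{align}
&R_{MN}=\frac12\pd_M\phi\,\pd_N\phi+\frac12\sum_I
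\left(\iota_MG_I\cdot\iota_NG_I-b_I\,g_{MN}\,G_I\cdot G_I\right),
\label{eom-a}\\
&\Box\phi=0,\qquad dG_I=0,\qquad d\ast G_I=0,
\end{align}
\end{subequations}
where $G_I$ is a $(d_I+1)$-form, $b_I=d_I/(D-2)$, $\iota_M$ is the interior
product, and the inner product of $p$-forms includes the factor $1/p!$.
The dilaton is absent for $D=11$. We will check in Secs.~\ref{sec:D3} and
\ref{sec:M2} that the supergravity equations reduce to (\ref{eom}) for our
configurations.

Let $\hat g$ be the product of a Ricci-flat metric $u_{ab}(\Zsp)$ on the
overall transverse space Z and a Minkowski metric on the remaining directions.
The latter are the time $t$ and the internal directions. To each warp factor
$h_\Lambda$ we assign a set $W_\Lambda$ of $d_\Lambda$ directions outside Z
and a constant $a_\Lambda$. We put $m_{\Lambda M}=1$ for $M\in W_\Lambda$ and
$m_{\Lambda M}=0$ otherwise. There are two kinds of factors.
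\begin{itemize}
\item A charged factor $h_I$ has $t\in W_I$ and $a_I=0$. It depends on the
coordinates of $W_I$ only through $t$.
\item A neutral factor $h_A\equiv f_A$ has a purely spatial $W_A$ and no gauge
field. It depends only on the internal coordinates.
\end{itemize}
With $L_\Lambda=\ln h_\Lambda$ and $b_\Lambda=d_\Lambda/(D-2)$, we adopt the
harmonic function rule \cite{Tseytlin:1996},
\begin{subequations}\label{ansatz}
\begin{align}
&g_{MN}=\e^{2u_M}\hat g_{MN},\qquad
u_M=\frac12\sum_\Lambda(b_\Lambda-m_{\Lambda M})L_\Lambda,\\
&\phi=\frac12\sum_\Lambda a_\Lambda L_\Lambda,\qquad
G_I=d(h_I^{-1})\wedge\Omega(W_I),
\end{align}
\end{subequations}
where $\Omega(W_I)$ is the coordinate volume form. Labels on $u_M$,
$m_{\Lambda M}$ and $P_M$ below are summed only where this is indicated.
We impose the usual intersection rule \cite{Argurio:1997} on all the factors:
\begin{equation}
\sum_Mm_{\Lambda M}m_{\Sigma M}-\frac{d_\Lambda d_\Sigma}{D-2}
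+\frac12a_\Lambda a_\Sigma=2\delta_{\Lambda\Sigma}.
\label{rule}
\end{equation}
We also define
\begin{equation}
U=\sum_Mu_M=\sum_\Lambda b_\Lambda L_\Lambda,\qquad
P_M=\e^{U-2u_M}=\prod_\Lambda h_\Lambda^{m_{\Lambda M}}.
\end{equation}
Then Eq.~(\ref{rule}) implies
\begin{subequations}
\begin{align}
&\prod_{M\in W_I}\e^{2u_M}=h_I^{-2},\label{id1}\\
&\sum_K\pd_Mu_K\pd_Nu_K+\frac12\pd_M\phi\,\pd_N\phi
=\frac12\pd_MU\pd_NU+\frac12\sum_\Lambda\pd_ML_\Lambda\pd_NL_\Lambda.
\label{id2}
\end{align}
\end{subequations}

\subsection{The scalar and gauge field equations}

By (\ref{id1}), the components of $\ast G_I$ are proportional to
$P_M\pd_Mh_I$ with $M\notin W_I$. The gauge field equations are therefore
\begin{equation}
\sum_{M\notin W_I}\hat\nabla^M(P_M\pd_Mh_I)=0,\qquad
\pd_N(P_M\pd_Mh_I)=0\quad(N\in W_I,\ M\notin W_I),
\label{gauge}
\end{equation}
where $\hat\nabla$ is the covariant derivative of $\hat g$ and its index is
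raised with $\hat g$. Let $|\pd_\perp L_I|^2$ be the squared norm, in the
metric $g$, of the part of $dL_I$ transverse to $W_I$. We introduce
\begin{subequations}\label{E}
\begin{align}
E_I&\equiv\e^U\left(\Box L_I+|\pd_\perp L_I|^2\right)
=-\pd_t(P_t\,\pd_tL_I),\\
\tilde E_A&\equiv\e^U\Box\ln f_A=\sum_M\pd_M(P_M\pd_M\ln f_A),
\end{align}
\end{subequations}
where the second expression for $E_I$ uses (\ref{gauge}). We write $E_\Lambda$
for either quantity. The scalar field equation is
\begin{equation}
\sum_Aa_A\tilde E_A=0.
\label{scalar}
\end{equation}

\subsection{The Einstein equations}

The connections of $g$ and $\hat g$ differ by
\begin{equation}
C^K_{MN}=\delta^K_M\pd_Nu_M+\delta^K_N\pd_Mu_N-g_{MN}g^{KQ}\pd_Qu_M.
\end{equation}
Since $\hat g$ is Ricci flat and $C^K_{KN}=\pd_NU$, we have
\begin{align}
R_{MN}&=\e^{-U}\hat\nabla_K(\e^UC^K_{MN})-\hat\nabla_M\hat\nabla_NU
-C^K_{MQ}C^Q_{NK}\nn\\
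&=-\hat\nabla_M\hat\nabla_N(U-u_M-u_N)+\pd_MU\pd_Nu_M+\pd_NU\pd_Mu_N\nn\\
&\quad-2\pd_Nu_M\pd_Mu_N-\sum_K\pd_Mu_K\pd_Nu_K-g_{MN}\Box u_M.
\label{ricci}
\end{align}
Substituting $2u_M=U-\ln P_M$ and using (\ref{id2}), we obtain
\begin{align}
R_{MN}-\frac12\pd_M\phi\,\pd_N\phi
&=-\frac12\hat\nabla_M\hat\nabla_N\ln(P_MP_N)
-\frac12\pd_N\ln P_M\,\pd_M\ln P_N\nn\\
&\quad-\frac12\sum_\Lambda\pd_ML_\Lambda\pd_NL_\Lambda-g_{MN}\Box u_M.
\end{align}
For the gauge fields, Eq.~(\ref{id1}) gives $G_I\cdot G_I=-|\pd_\perp L_I|^2$
and
\begin{equation}
\iota_MG_I\cdot\iota_NG_I=-(1-m_{IM})(1-m_{IN})\pd_ML_I\pd_NL_I
-m_{IM}\,g_{MN}|\pd_\perp L_I|^2.
\end{equation}
Hence Eq.~(\ref{eom-a}) becomes
\begin{equation}
P_MS_{MN}+\hat g_{MN}\sum_\Lambda(b_\Lambda-m_{\Lambda M})E_\Lambda=0,
\end{equation}
where
\begin{align}
S_{MN}&=\sum_\Lambda(m_{\Lambda M}+m_{\Lambda N})\,
h_\Lambda^{-1}\hat\nabla_M\hat\nabla_Nh_\Lambda
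+\sum_{\Lambda\ne\Sigma}m_{\Lambda M}m_{\Sigma N}\,
\pd_NL_\Lambda\,\pd_ML_\Sigma\nn\\
&\quad+\sum_A(1-m_{AM})(1-m_{AN})\,\pd_M\ln f_A\,\pd_N\ln f_A.
\label{S}
\end{align}
The components $S_{ab}$ along Z vanish. The Einstein equations are thus
equivalent to
\begin{subequations}\label{Ein}
\begin{align}
&\sum_\Lambda b_\Lambda E_\Lambda=0,\label{Ein-a}\\
&P_MS_{MN}=\hat g_{MN}\sum_\Lambda m_{\Lambda M}E_\Lambda.\label{Ein-b}
\end{align}
\end{subequations}

\section{Dynamical D3-D3-D3-D3 system in ten-dimensional IIB theory}
\label{sec:D3}

In this section, we make the four-charge intersection of
\cite{Klebanov:1996} time dependent. With the axion and the 3-forms set to
zero, the type IIB equations in the Einstein frame are
\begin{equation}
R_{MN}=\frac12\pd_M\phi\,\pd_N\phi+\frac1{4\cdot4!}F_{MABCD}{F_N}^{ABCD},
\qquad\Box\phi=0,\qquad dF_{(5)}=0,
\label{IIB}
\end{equation}
with $F_{(5)}=\ast F_{(5)}$. We take Z to be three-dimensional Euclidean space
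and divide the internal directions into three planes $(x^i,y^i)$. From now on,
$(i,j,l)$ denotes a cyclic permutation of $(1,2,3)$. The configuration is shown
in Table~\ref{tab:D3}. The factor $f_0$ has the powers of a Euclidean
NS5-brane, and the $f_i$ have those of Euclidean strings.

\begin{table}[h]
\caption{Dynamical D3-D3-D3-D3 system. Here $\circ$ marks the worldvolume of a
D3-brane and $\times$ marks the set $W_A$ of a neutral factor.}
\label{tab:D3}
\begin{center}
\begin{tabular}{|c|c|cc|cc|cc|c|c|c|}
\hline
&$t$&$x^1$&$y^1$&$x^2$&$y^2$&$x^3$&$y^3$&$z^a$&$b_\Lambda$&$a_\Lambda$\\
\hline
$h_1$&$\circ$&$\circ$&&&$\circ$&&$\circ$&&$1/2$&$0$\\
$h_2$&$\circ$&&$\circ$&$\circ$&&&$\circ$&&$1/2$&$0$\\
$h_3$&$\circ$&&$\circ$&&$\circ$&$\circ$&&&$1/2$&$0$\\
$h_4$&$\circ$&$\circ$&&$\circ$&&$\circ$&&&$1/2$&$0$\\
\hline
$f_0$&&$\times$&$\times$&$\times$&$\times$&$\times$&$\times$&&$3/4$&$1$\\
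$f_1$&&$\times$&$\times$&&&&&&$1/4$&$-1$\\
$f_2$&&&&$\times$&$\times$&&&&$1/4$&$-1$\\
$f_3$&&&&&&$\times$&$\times$&&$1/4$&$-1$\\
\hline
\end{tabular}
\end{center}
\end{table}

One reads off from the table that (\ref{rule}) holds for every pair of
factors. With $h\equiv h_1h_2h_3h_4$, the ansatz (\ref{ansatz}) is
\begin{subequations}\label{D3}
\begin{align}
ds^2&=f_0^{3/4}(f_1f_2f_3)^{1/4}h^{1/2}\left[-\frac{dt^2}{h}
+\delta_{ab}dz^adz^b+\sum_{i=1}^3\frac1{f_0f_i}
\left\{\frac{(dx^i)^2}{h_ih_4}+\frac{(dy^i)^2}{h_jh_l}\right\}\right],
\label{D3-a}\\
\e^{2\phi}&=\frac{f_0}{f_1f_2f_3},\\
F_{(5)}&=(1+\ast)\left[\sum_{i=1}^3d(h_i^{-1})\wedge dt\wedge dx^i
\wedge dy^j\wedge dy^l
+d(h_4^{-1})\wedge dt\wedge dx^1\wedge dx^2\wedge dx^3\right],
\label{D3-c}
\end{align}
\end{subequations}
where $h_I=h_I(t,z)$. Components of two different forms among the $G_I$ and
$\ast G_I$ share at most three indices. There are therefore no cross terms in
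the stress tensor. Together with
$\iota_M{\ast G}\cdot\iota_N{\ast G}=\iota_MG\cdot\iota_NG-g_{MN}\,G\cdot G$,
this reduces (\ref{IIB}) to (\ref{eom}). The weights are
\begin{equation}
P_t=h,\qquad P_{z^a}=1,\qquad P_{x^i}=f_0f_i\,h_ih_4,\qquad
P_{y^i}=f_0f_i\,h_jh_l.
\label{P}
\end{equation}

\subsection{Solution with four time-dependent warp factors}
\label{sec:sol}

The gauge field equations (\ref{gauge}) are satisfied by
\begin{equation}
h_I=k_It+H_I(z),\qquad\lap_{\Zsp}H_I=0,
\label{h}
\end{equation}
where the $k_I$ are constants. We define
\begin{equation}
\sigma_{IJ}=k_Ik_J\frac{h}{h_Ih_J},\qquad\sigma=\sum_{I<J}\sigma_{IJ},
\label{sigma}
\end{equation}
so that $E_I=-\sum_{J\ne I}\sigma_{IJ}$. Let $f_0$ be an affine function of
the six internal coordinates, and let $f_i$ be an affine function of
$(x^i,y^i)$. We require
\begin{equation}
\pd_{x^i}f_0\,\pd_{x^i}f_i=k_jk_l,\qquad
\pd_{y^i}f_0\,\pd_{y^i}f_i=k_ik_4,\qquad
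\pd_{x^i}f_0\,\pd_{y^i}f_i+\pd_{y^i}f_0\,\pd_{x^i}f_i=0,
\label{cond}
\end{equation}
for each $i$. We now verify all the remaining equations.

From (\ref{E}) and (\ref{P}), we have
\begin{equation}
\tilde E_i=\sigma_{jl}+\sigma_{i4},\qquad\tilde E_0=\sigma.
\end{equation}
The scalar field equation, $\tilde E_0=\sum_i\tilde E_i$, is satisfied.
Equation (\ref{Ein-a}) reads $-\sigma+\frac34\sigma+\frac14\sigma=0$.

Next we consider the off-diagonal components of (\ref{S}). The first sum
vanishes because the $f_A$ are affine and $\pd_t\pd_ah_I=0$. The third sum
vanishes because $f_A$ depends only on $W_A$. The second sum vanishes if an
index lies in Z. It also vanishes for $M=t$ and internal $N$, since the factors
containing $t$ do not depend on internal coordinates. If $M$ and $N$ lie in
different planes, a nonzero term would need both $\Lambda$ and $\Sigma$ to be
$f_0$, which is excluded. Within the $i$th plane we have
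\begin{equation}
S_{MN}=\frac{\pd_Mf_0\,\pd_Nf_i+\pd_Nf_0\,\pd_Mf_i}{f_0f_i},
\end{equation}
and $S_{x^iy^i}=0$ is the last condition in (\ref{cond}).

For the diagonal components of (\ref{Ein-b}), we find
\begin{subequations}
\begin{align}
P_tS_{tt}&=2\sigma=-\sum_IE_I,\\
P_{x^i}S_{x^ix^i}&=2\sigma_{jl}=E_i+E_4+\tilde E_0+\tilde E_i,\\
P_{y^i}S_{y^iy^i}&=2\sigma_{i4}=E_j+E_l+\tilde E_0+\tilde E_i,
\end{align}
\end{subequations}
where we used $E_i+E_4=-\sigma+\sigma_{jl}-\sigma_{i4}$ and
$E_j+E_l=-\sigma-\sigma_{jl}+\sigma_{i4}$. These are the required relations.

It remains to solve (\ref{cond}). Suppose that
\begin{equation}
k_1k_2k_3k_4\le0.
\label{main}
\end{equation}
Then we can choose signs $\epsilon_i=\pm1$ with
$\epsilon_ik_jk_l\ge0\ge\epsilon_ik_ik_4$, and a solution is
\begin{subequations}\label{f}
\begin{align}
f_i&=1+\sqrt{|k_jk_l|}\;x^i+\sqrt{|k_ik_4|}\;y^i,\\
f_0&=1+\sum_{i=1}^3\epsilon_i
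\left(\sqrt{|k_jk_l|}\;x^i-\sqrt{|k_ik_4|}\;y^i\right).
\end{align}
\end{subequations}
{\it Hence, for any four harmonic functions $H_I$ and any slopes obeying
(\ref{main}), the fields (\ref{D3}), (\ref{h}) and (\ref{f}) solve the type IIB
equations wherever the warp factors are positive.} If $k_1k_2k_3k_4<0$, all
four D3-branes are dynamical. If at most one slope is nonzero, then $f_A=1$
and we recover the known type of solution \cite{Maeda:2009zi}.

As a check, take $h_1=h_2=t$, $h_3=h_4=1$, $f_0=f_3=x^3$ and $f_1=f_2=1$, which
obey (\ref{cond}). The dilaton and the 5-form vanish. In terms of $u=tx^3$ and
$v=\ln(x^3/t)$, the metric is the product of a flat 4-space and
$du\,dv+u\,\delta_{ab}dz^adz^b+u^{-1}(dy^3)^2$. This is a Ricci-flat plane
wave, since its exponents $p=(\frac12,\frac12,\frac12,-\frac12)$ satisfy
$\sum p(p-1)=0$.

\subsection{Necessity of the condition on the slopes}
\label{sec:nogo}

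We now show that (\ref{main}) is not a consequence of choosing affine
functions. We start from the metric (\ref{D3-a}) with $f_A=1$ and multiply each
diagonal component by $\e^{2v_M}$. Here the $v_M$ are arbitrary smooth
functions of the six internal coordinates, with a common $v_z$ for the three
directions of Z. The dilaton is also an arbitrary function of the internal
coordinates, and the 5-form is (\ref{D3-c}). We take
\begin{equation}
h_I=K_I(t)+\sum_p\frac{M_{Ip}}{|z-z_{Ip}|},\qquad K_I>0,\quad M_{Ip}>0,
\label{multi}
\end{equation}
with finite sums. We assume that the branes are independently placed, meaning
that each $h_I$ has a pole $z_I$ at which the other three are regular.
{\it In this class, a solution exists only if every $K_I$ is linear in time and
the slopes obey (\ref{main}).}

\subsubsection{Reduction to four neutral factors}

Let $V_I=\sum_{M\in W_I}v_M$ and $V=\sum_Mv_M$. By (\ref{ricci}), the traceless
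part of $R_{ab}$ does not depend on the $v_M$. The corresponding part of the
stress tensor of $G_I$ is multiplied by $\e^{-2V_I}$. Hence the traceless part
of
\begin{equation}
\sum_I\left(1-\e^{-2V_I}\right)\pd_aL_I\,\pd_bL_I
\end{equation}
must vanish. Near $z_I$ only the $I$th term can be unbounded, so $V_I=0$.

The four forms $d\ast G_I$ have no component in common, and each must vanish.
This requires $V-2v_z$ to be independent of the coordinates of $W_I$. Every
internal direction lies in some $W_I$, so $V-2v_z$ is constant. We remove the
constant by rescaling $z^a$.

We have found five independent linear conditions on the nine functions
$(v_M,\phi)$. The contributions of the four neutral factors satisfy them, and
are linearly independent, by (\ref{rule}) and $P_{z^a}=1$. The fields therefore
have the form (\ref{D3}), where the $f_A$ are now arbitrary positive functions
of all six internal coordinates.

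\subsubsection{Separation of the field equations}

At fixed $t$, the products of distinct $h_I$ are linearly independent functions
of $z$. To see this, write a linear relation as $h_1Q+Q'=0$, where $Q$ and $Q'$
involve only $h_2$, $h_3$ and $h_4$. Then $Q/|z-z_1|$ extends analytically to
$z_1$. Restricting to lines through $z_1$ shows that $Q$ vanishes near $z_1$,
and hence everywhere. Thus $Q=Q'=0$, and we repeat the argument with the other
poles.

We may therefore compare the coefficients of these products in the field
equations. The cubic terms of (\ref{Ein-a}) are
$-\frac12\sum_I\pd_t^2K_I\,h/h_I$. They give $K_I=k_It+{\rm const}$.

Consider the first plane, and write
\begin{equation}
x=x^1,\quad y=y^1,\quad w=f_0f_1,\quad c=k_2k_3,\quad\bar c=k_1k_4,\quad
e_A=\pd_x(w\,\pd_x\ln f_A).
\end{equation}
The coefficient of $h_1h_4$ is $e_A$ in $\tilde E_A$, $-c$ in $E_2$ and $E_3$,
and zero in $E_1$ and $E_4$. The internal components of $S_{MN}$ depend only on
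the internal coordinates. Equations (\ref{scalar}) and (\ref{Ein-a}), and the
$x^2x^2$, $x^3x^3$ and $xx$ components of (\ref{Ein-b}), give respectively
\begin{gather}
e_0=e_1+e_2+e_3,\qquad\frac34e_0+\frac14(e_1+e_2+e_3)=c,\nn\\
e_0+e_2=c,\qquad e_0+e_3=c,\qquad wS_{xx}=e_0+e_1.
\end{gather}
Hence $e_0=e_1=c$ and $e_2=e_3=0$. The coefficient of $h_2h_3$ gives the same
relations with $(x,c)$ replaced by $(y,\bar c)$. In terms of the
three-component vectors
\begin{equation}
\xi_M=w\,\pd_M\left(\frac1{\sqrt2}\ln\frac{f_0}{f_1},\ \ln f_2,\ \ln f_3\right),
\qquad M=x,y,
\end{equation}
these results are
\begin{equation}
\pd_x^2w=wS_{xx}=2c,\qquad\pd_y^2w=wS_{yy}=2\bar c,\qquad
\pd_x\xi_x=\pd_y\xi_y=0.
\label{sep}
\end{equation}
We also have $S_{xy}=0$. Within this plane, Eq.~(\ref{S}) can be written as
\begin{equation}
w^2S_{MN}=2w\,\pd_M\pd_Nw-\frac12\pd_Mw\,\pd_Nw+\xi_M\cdot\xi_N.
\label{Sw}
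\end{equation}

\subsubsection{The obstruction}

Suppose that $k_1k_2k_3k_4>0$. The four slopes then split into two pairs with
positive products. The three planes correspond to the three splittings, so
after relabeling we may assume $c>0$ and $\bar c>0$. We fix the other four
internal coordinates and work on a small rectangle in the $(x,y)$ plane.
By (\ref{sep}),
\begin{equation}
w=cx^2+\bar cy^2+2\beta xy+(\text{affine terms}),\qquad
\xi_x=\xi_x(y),\qquad\xi_y=\xi_y(x),
\end{equation}
with a constant $\beta$. Equation (\ref{Sw}) becomes
\begin{subequations}\label{xi}
\begin{align}
|\xi_x|^2&=\frac12(\pd_xw)^2-2cw,\qquad
|\xi_y|^2=\frac12(\pd_yw)^2-2\bar cw,\label{xi-a}\\
\xi_x\cdot\xi_y&=\frac12\pd_xw\,\pd_yw-4\beta w.\label{xi-b}
\end{align}
\end{subequations}
Since $\xi_M/w$ is a gradient, we also have
\begin{equation}
w\,\xi_x'-\pd_yw\,\xi_x=w\,\xi_y'-\pd_xw\,\xi_y.
\end{equation}
Applying $\pd_x^2$ turns the left-hand side into $2c\,\xi_x'(y)$, while the
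right-hand side remains a polynomial in $y$. Thus $\xi_x$ is a real polynomial.
By (\ref{xi-a}), its squared norm has degree at most two, so $\xi_x$ is affine.
The same holds for $\xi_y$.

The left-hand side of (\ref{xi-b}) then has no $x^2$ term. On the right-hand
side the coefficient of $x^2$ is $-2c\beta$, so $\beta=0$. Finally, choose a
nonzero vector $n^M$ in the plane with $n^M\pd_Mw=0$ at a given point.
Equations (\ref{xi}) give
\begin{equation}
|n^M\xi_M|^2=-2w\left[c\,(n^x)^2+\bar c\,(n^y)^2\right]<0,
\end{equation}
which is impossible. This completes the proof.

Without the warping, the relation $e_0=c$ and its analogues give $k_Ik_J=0$ for
every pair. This is the familiar restriction to one dynamical brane.

\section{Dynamical partially localized intersection in eleven dimensions}
\label{sec:M2}

In this section, we combine a neutral factor with partial localization.
We first solve the equations for three membranes, and then specialize to the
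M2-M2-KK monopole system of \cite{Minamitsuji:2012}.

\subsection{Dynamical M2-M2-M2 system}

Let $\Ysp_i$ be three Euclidean planes with coordinates $y_i$, and let Z be a
Ricci-flat 4-space. The $i$th membrane extends along $t$ and $\Ysp_i$.
A neutral factor $f_0$, with $b_0=2/3$, extends along all three planes.
The rule (\ref{rule}) is satisfied, and the ansatz is
\begin{subequations}\label{M2}
\begin{align}
ds^2&=f_0^{2/3}(h_1h_2h_3)^{1/3}\left[-\frac{dt^2}{h_1h_2h_3}
+\sum_{i=1}^3\frac{|dy_i|^2}{f_0h_i}+u_{ab}(\Zsp)dz^adz^b\right],\\
F_{(4)}&=\sum_{i=1}^3d(h_i^{-1})\wedge dt\wedge\Omega(\Ysp_i),\\
h_i&=k_it+H_i(y_j,y_l,z),\qquad f_0=1+\frac14\sum_{i=1}^3k_jk_l\,|y_i|^2.
\end{align}
\end{subequations}
Every term of $F_{(4)}$ contains $dt$, so $F_{(4)}\wedge F_{(4)}=0$. Components
of different $G_i$ share at most two indices, so the stress tensor has no cross
terms. The eleven-dimensional equations thus reduce to (\ref{eom}).

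Here $P_t=h_1h_2h_3$ and $P_M=f_0h_i$ for $M\in\Ysp_i$. The second equation in
(\ref{gauge}) with $N=t$ gives $k_j\,\pd_{y_j}H_i=0$. Within this ansatz, a
membrane cannot be localized along another dynamical membrane. If at least two
slopes are nonzero, there remain two cases, up to relabeling:
\begin{subequations}\label{cases}
\begin{align}
k_1k_2k_3\ne0:&\quad H_i=H_i(z),\qquad\lap_{\Zsp}H_i=0,\label{case-a}\\
k_3=0:&\quad H_3=H_3(z),\qquad\lap_{\Zsp}H_3=0,\qquad
H_{1,2}=H_{1,2}(\ell,z),\nn\\
&\quad\lap_{\Zsp}H_{1,2}+H_3\,\pd_\ell\cdot(f_0\,\pd_\ell H_{1,2})=0,
\label{case-b}
\end{align}
\end{subequations}
where $\ell\equiv y_3$. In both cases all of Eqs.~(\ref{gauge}) hold.

Let us turn to the Einstein equations. With $\sigma_{ij}=k_ik_jh_l$ and
$\sigma=\sum_{i<j}\sigma_{ij}$, we have $E_i=-\sigma_{ij}-\sigma_{il}$ and
$\tilde E_0=\sigma$. Equation (\ref{Ein-a}) reads
$-\frac23\sigma+\frac23\sigma=0$. The components of (\ref{Ein-b}) along $t$ and
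within $\Ysp_i$ hold because
\begin{equation}
P_tS_{tt}=2\sigma=-\sum_iE_i,\qquad
P_MS_{MN}=\sigma_{jl}\,\delta_{MN}=(E_i+\tilde E_0)\,\delta_{MN}.
\end{equation}
In the other components of (\ref{S}), the first and third sums vanish, and so
does the second sum when an index lies in Z. For $M=t$ and $N\in\Ysp_j$, the
second sum is made of the terms $k_j\pd_NH_i/(h_ih_j)$, which are zero. For $M$
and $N$ in different planes, it needs two different factors depending on two
different planes. In (\ref{case-a}) only $f_0$ depends on the planes, and in
(\ref{case-b}) all factors depend on them only through $\ell$. Hence
(\ref{M2}) and (\ref{cases}) solve the field equations.

For slopes of equal sign, the delocalized case (\ref{case-a}) also follows by
inserting the solutions of \cite{Klemm:2000,Behrndt:2003cx} into the reduction
of \cite{OColgain:2014}, and we do not claim it as new. The localized case
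(\ref{case-b}) lies outside that reduction, because the scalars depend on the
internal coordinate $\ell$.

\subsection{M2-M2-KK monopole system}

We set $h_3=1$ and $\mu^2\equiv k_1k_2>0$, and take Z to be the core of a
Kaluza-Klein (KK) monopole:
\begin{equation}
u_{ab}dz^adz^b=h_{\rm K}\,d\vec z^{\,2}+h_{\rm K}^{-1}(dv+A)^2,\qquad
dA=\ast_3dh_{\rm K},\qquad h_{\rm K}=\frac{M_{\rm K}}{|\vec z|}.
\end{equation}
We introduce the variables $r$ and $s$ by
\begin{equation}
r^2=4\mu^2M_{\rm K}|\vec z|,\qquad\sinh\frac s2=\frac{\mu|\ell|}2,
\end{equation}
so that $f_0=\cosh^2(s/2)$. For functions of $r$ and $s$, Eq.~(\ref{case-b})
becomes
\begin{equation}
\left(\pd_r^2+\frac3r\pd_r+\pd_s^2+\coth s\,\pd_s\right)H_{1,2}=0.
\end{equation}
This is the radial Laplace equation on $\mathbb R^4\times\mathbb H^2$. The heat
kernel of the hyperbolic plane is \cite{McKean:1970}
\begin{equation}
p_T(s)=\frac{\sqrt2\,\e^{-T/4}}{(4\pi T)^{3/2}}\int_s^\infty
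\frac{u\,\e^{-u^2/4T}\,du}{\sqrt{\cosh u-\cosh s}}.
\end{equation}
The Green function is the integral of $(4\pi T)^{-2}\e^{-r^2/4T}p_T(s)$ over
$T>0$. Using
\begin{equation}
\int_0^\infty T^{-7/2}\e^{-T/4-R^2/4T}\,dT
=2\sqrt\pi\,\e^{-R/2}\,\frac{R^2+6R+12}{R^5},
\end{equation}
we obtain, with constants $c_i$ and $M_i$,
\begin{subequations}
\begin{align}
h_i&=k_it+c_i+M_i\,{\cal G}\qquad(i=1,2),\\
{\cal G}&=\frac{\mu^4}{8\sqrt2}\int_s^\infty
\frac{u\,\e^{-R/2}(R^2+6R+12)}{R^5\sqrt{\cosh u-\cosh s}}\,du,
\qquad R^2=u^2+r^2.
\end{align}
\end{subequations}
Both membranes are dynamical, and both are localized at $\ell=0$ on the core of
the monopole. For small $r$ and $s$, the integral behaves as
$12\sqrt2\int_0^\infty(q^2+r^2+s^2)^{-5/2}dq=8\sqrt2\,(r^2+s^2)^{-2}$. Hence
\begin{equation}
{\cal G}\to\frac1{(|\ell|^2+4M_{\rm K}|\vec z|)^2}
\end{equation}
near the branes or as $\mu\to0$. This is the profile of the static membrane in
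\cite{Minamitsuji:2012}. Reduction along $v$ gives a partially localized
D2-D2-D6 solution with two time-dependent D2-branes.

\section{Four-dimensional cosmology}
\label{sec:cos}

We now apply the solution of Sec.~\ref{sec:sol} to cosmology, with our three
space along Z. The internal volume element of (\ref{D3-a}) is
$f_0^{-3/4}(f_1f_2f_3)^{-1/4}\,d^3x\,d^3y$, which does not depend on $t$ or
$z^a$. It cancels the warp factor multiplying the four-dimensional part.
For any fixed internal region, the Einstein-frame metric is therefore
\begin{equation}
ds_{\rm E}^2=-h^{-1/2}dt^2+h^{1/2}\delta_{ab}dz^adz^b,\qquad h=h_1h_2h_3h_4.
\label{4D}
\end{equation}
The metric induced at a fixed internal point is a constant multiple of
(\ref{4D}), so the Jordan frame has the same expansion law.

If $n_T$ of the $h_I$ equal one dynamical function and the others equal one
static function, Eq.~(\ref{4D}) is the metric of Gibbons and Maeda
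\cite{Gibbons:2009dr}, whose horizons were studied in \cite{Maeda:2010ja}.
The cases $n_T=2$ and $n_T=3$ need a Liouville potential in four dimensions.
Here they come from intersecting D3-branes in ordinary type IIB supergravity.

Far from the branes we have $h_I=k_It+c_I$. The scale factor is $a=h^{1/4}$,
and the cosmic time obeys $d\tau=dt/a$. With $q_I=k_I/h_I$, the Hubble
parameter is ${\cal H}=\pd_ta=\frac14a\sum_Iq_I$. For ${\cal H}\ne0$, we find
\begin{equation}
\varepsilon\equiv-\frac1{{\cal H}^2}\frac{d{\cal H}}{d\tau}
=\frac{4\sum_Iq_I^2}{\left(\sum_Iq_I\right)^2}-1.
\end{equation}
The universe accelerates when $\varepsilon<1$, and a power law
$a\propto\tau^{\lambda_{\rm E}}$ has $\lambda_{\rm E}=1/\varepsilon$.
If $n$ slopes are positive and the others vanish, then
$\lambda_{\rm E}=n/(4-n)$ at late times. The results are listed in
Table~\ref{tab:cos}.

By (\ref{main}), at most three of the $q_I$ have the sign of their sum.
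The Cauchy-Schwarz inequality then gives $(\sum_Iq_I)^2\le3\sum_Iq_I^2$, so
that
\begin{equation}
\varepsilon\ge\frac13,\qquad\lambda_{\rm E}\le3.
\end{equation}
By Sec.~\ref{sec:nogo}, this bound holds for the whole class considered there.
It is attained by three dynamical branes.

For four dynamical branes, take $h_1=h_2=h_3=kt$ and $h_4=1-t/t_*$ far from the
sources, with $k,t_*>0$. At early times $a\propto\tau^3$. The condition
$\varepsilon<1$ becomes
\begin{equation}
8\left(\frac t{t_*}\right)^2-12\,\frac t{t_*}+3>0.
\end{equation}
The acceleration ends at $t=(3-\sqrt3)\,t_*/4$. The universe then decelerates,
reaches its maximal size at $t=3t_*/4$, and recollapses at $t=t_*$. The fourth
brane thus provides an exit from the accelerating phase.

\begin{table}[h]
\caption{Power exponent of the four-dimensional scale factor in the Einstein
frame for the D3-D3-D3-D3 system.}
\label{tab:cos}
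\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Signs of $k_I$&Dynamical branes&$\lambda_{\rm E}$&Neutral factors\\
\hline
$(+,0,0,0)$&1&$1/3$&constant\\
$(+,+,0,0)$&2&$1$&affine\\
$(+,+,+,0)$&3&$3$&affine\\
$(+,+,+,-)$&4&$3$ at early times&affine\\
\hline
$(+,+,\pm,\pm)$ with $k_3k_4>0$&4&\multicolumn{2}{c|}
{excluded in the class of Sec.~\ref{sec:nogo}}\\
\hline
\end{tabular}
\end{center}
\end{table}

The acceleration has a price. For the accelerating solutions in
Table~\ref{tab:cos}, the internal region $f_A>0$ is noncompact and the
four-dimensional Planck mass is infinite. The dilaton also diverges at generic
points of its boundary. A noncompact internal space appears in
\cite{Lu:2003,OColgain:2014} as well, and it places the solutions outside the
no-go theorem of \cite{Gibbons:1984,Maldacena:2000}.

\section{Conclusion}
\label{sec:con}

In this paper, we have shown that the restriction to one time-dependent warp
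factor can be removed within ten- and eleven-dimensional supergravity.
The products of time derivatives are canceled by static factors that carry no
charge. We obtained an exact D3-D3-D3-D3 solution with four independent
harmonic functions for all slopes with $k_1k_2k_3k_4\le0$. For independently
placed branes, we proved that no static diagonal warping of the metric, with
any static internal dilaton profile, allows other slopes. We also obtained a
partially localized M2-M2-KK monopole solution with two dynamical membranes.
The four-dimensional Einstein-frame exponent reaches $3$, whereas the exponents
of \cite{Minamitsuji:2012} are all below $1/2$.

We have not obtained a realistic compactification, because the accelerating
solutions have a noncompact internal space. We have also not obtained de Sitter
expansion with four independent functions, which would need four slopes of the
same sign. The proof in Sec.~\ref{sec:nogo} does not cover coincident branes,
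off-diagonal metrics or additional fluxes. The lift of the Kastor-Traschen
solution in \cite{Lu:2003} shows that de Sitter expansion is possible in
another setting when the four functions are equal. Whether it is possible for
independent functions remains open, as does the stability of the solutions
found here.

\end{document}
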